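\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Skein categories and the noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Frohman and Gelca \cite{FG} showed that links in the thickened torus, taken modulo the Kauffman bracket relations, form the symmetric part of a noncommutative torus, whatever the value of the variable $t$. This paper extends their theorem from links to tangles.

Let $\cS(m,n)$ be the skein module of tangles in the thickened torus with $m$ ends on top and $n$ ends at the bottom. These modules make up the skein category of the torus, and $\cS(0,0)$ is the skein algebra. It is the category that one needs in order to cut a 3-manifold along a torus. Gunningham, Jordan and Vazirani \cite{GJV} determined it for generic $t$. Their description does not hold at roots of unity.

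Our main result, Theorem 2, covers every field and every $t$. For even $m$ and $n$ it embeds $\cS(m,n)$, compatibly with stacking, in the symmetric part of a space of matrices over the localized noncommutative torus. The embedding becomes an isomorphism after localization, and on $\cS(0,0)$ it is the map of \cite{FG}. The matrices have blocks indexed by the integers $\mu$ with $t^{2\mu}=1$. For odd $m$ and $n$ the same map has a finite dimensional kernel, which we identify exactly. Injectivity is proved only over fields, and for general $m,n$ the image is described only after localization.

The proof uses a companion of the Frohman--Gelca theorem that is valid over any ring. For $k\geq2$, the algebra $\cS(k,k)$, modulo the tangles that pass through fewer than $k$ points, is the {\em whole} noncommutative torus modulo $t^{2k}-1$.

Two applications are given. We first describe the part of the odd category that the noncommutative torus does not see. We then compute the skein module of the 3-dimensional torus over $\Z[t^{\pm1}]$, torsion included. It is
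\[
\Z[t^{\pm1}]^{9}\ \oplus\ \bigoplus_{d\geq1}\big(\Z[t^{\pm1}]/(t^{2d}-1)\big)^{\oplus\infty}.
\]

\section{Skein Categories}

Let $R$ be a commutative ring, $t\in R$ a unit, and $q=t^2$. We write
\[
\br u=u+u^{-1},\qquad \delta(u)=u-u^{-1}.
\]
Skein modules are spanned over $R$ by isotopy classes of framed tangles. A crossing equals $t$ times one smoothing plus $t^{-1}$ times the other, and a trivial circle equals $-t^2-t^{-2}$. All these modules are obtained by base change from $R=\Z[t^{\pm1}]$.

Let $\alpha$ and $\beta$ be the coordinate circles of the torus $\mathbb T^2$. The object $n$ of the {\em skein category} $\cS$ is a row of $n$ points on $\beta\setminus\alpha$, framed in the direction of $\alpha$. For $f\in\cS(m,n)$ and $g\in\cS(n,p)$, the product $fg$ is $f$ placed over $g$, and we say that it {\em passes through} $n$ points. Note that $\cS(m,n)=0$ unless $m\equiv n \pmod 2$. Adding the curve $\alpha$ at the top and at the bottom defines two commuting operators $X$ and $X'$ on $\cS(m,n)$.

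Skein categories and their gluing properties go back to Walker \cite{W}; see also Cooke \cite{Co}. The theorem of Frohman and Gelca has been carried over to other skein relations by Morton and Samuelson \cite{MS}, Morton, Pokorny and Samuelson \cite{MPS}, Gunningham, Jordan and Vazirani \cite{GJV0}, and Ellison, Higgins, Sandey and Sylvester \cite{EHSS}. The work closest to ours is \cite{GJV}. It shows that for generic $t$ the category $\cS$ is generated by the objects $0$ and $1$, and that $\cS(2,2)$ is a double affine Hecke algebra. Filtering by the number of points passed through is the method of Graham and Lehrer \cite{GL} for the annulus. Its outcome on the torus resembles the decomposition by Newton points of Li, Nadler and Yun \cite{LNY}.

Cutting $\mathbb T^2$ along $\alpha$ gives an annulus, with skein category $\cA$. Placing annuli side by side defines a tensor product on $\cA$. Let $\rho\in\cA(1,1)$ carry the point once around the annulus, with constant framing, and put $z=t^{-1}\rho$. Project along $\beta$ and smooth the single crossing between a core circle and the strand. For one choice of the direction of $\rho$, which we now fix, this gives
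\begin{equation}\label{core}
\text{core circle on the left}=\br z,\qquad
\text{core circle on the right}=\br{qz}.
\end{equation}
We write $\rho_i,z_i$ for these morphisms applied to the $i$-th point. Call a morphism from $a$ to $b$ {\em thin} if it is a linear combination of products that pass through fewer than $\max(a,b)$ points.

\begin{lemma}
In $\cA$ and in $\cS$, all morphisms between distinct objects are thin, and the endomorphisms of $r\geq1$ are spanned by braids and thin morphisms. Modulo thin morphisms, $z_{i+1}=qz_i$ for $1\le i<r$, and $\cA(r,r)$ is spanned by the powers of $z_1$.
\end{lemma}

\begin{proof}
Move the endpoints so that their projections to the surface are distinct, and smooth all crossings. In a diagram without crossings, the heights of the components can be chosen independently. An arc with both ends on the same boundary surface can therefore be pushed close to that surface. If this surface has $\max(a,b)$ endpoints, the diagram is thin. Such an arc always exists when $a\neq b$.

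Any remaining diagram is a product of a braid and simple closed curves. Bring such a curve next to a strand and smooth as in (\ref{core}). This turns it into a combination of two braids.

Modulo thin morphisms, a half twist of two adjacent strands equals $t^{\pm1}$. These half twists and $\rho_1$ generate the annular braid group. Finally, take two adjacent points and project along $\beta$. Each of $\rho_1,\rho_2$ has one crossing, with the moving strand on the left in $\rho_1$ and on the right in $\rho_2$. One smoothing is thin, and the other is the same diagram for both. As in (\ref{core}), its coefficients are $t^{-1}$ and $t$, so $\rho_2=q\rho_1$ modulo thin morphisms.
\end{proof}

Suppose that a tangle in $\cS(m,n)$ meets $\alpha\times I$ in $r$ points. Cut it there, bend the $r$ ends on the right up to the top, and bend the $r$ ends on the left down to the bottom. The ends on the cut, read from top to bottom, then run from left to right. The result lies in $\cA(m+r,r+n)$. By general position, two presentations of a tangle differ by isotopies away from the cut and by pushing collars across it. This gives the standard gluing formula
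\begin{equation}\label{glue}
\cS(m,n)=\bigoplus_r\cA(m+r,r+n)\Big/\big((1_m\otimes g)h-h(g\otimes1_n)\big),
\end{equation}
where $g\in\cA(r,r')$ and $h\in\cA(m+r',r+n)$.

\section{The Noncommutative Torus}

Let $A=R\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$, and let $\Theta$ be the automorphism that inverts $x$ and $y$. Put $e_{a,b}=t^{ab}x^ay^b$, and let $T_d$ be the polynomial with $T_d(\br u)=\br{u^d}$. The theorem of \cite{FG} is an isomorphism $\cS(0,0)\to A^\Theta$. For primitive $v\in\Z^2$ and $d\geq1$, it sends $T_d$ of the curve of class $v$ to $e_{dv}+e_{-dv}$. The proof there works over $\Z[t^{\pm1}]$, hence over $R$.

Let $\Omega\subset R[X]$ be the multiplicative set generated by $X^2-\br{t^j}^2$, $j\in\Z$. With $X=\br x$, put
\[
\cO=\Omega^{-1}R[x^{\pm1}]=R[x^{\pm1}][(q^jx^2-1)^{-1}:j\in\Z],\qquad
\widehat A=\bigoplus_{s\in\Z}\cO y^s .
\]
The inverted elements are not zero divisors, whatever $R$ is.

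For $\e\in\{\pm1\}^m$ let $|\e|=\sum\e_i$. An element $D$ of $\cD(m,n)$ is a block diagonal matrix with an entry
\[
D_{\e,\e'}\in\widehat A/(q^\mu-1)
\]
for each $\e\in\{\pm1\}^m$ and $\e'\in\{\pm1\}^n$ with $|\e|=|\e'|=\mu$. Matrix multiplication makes $\cD$ a category. Its {\em symmetric part} $\cD^\Theta$ is defined by $D_{-\e,-\e'}=\Theta(D_{\e,\e'})$.

We first attach matrices to annular tangles. They come from the fusion rules, which Detcherry and Santharoubane \cite{DS} used in the same way to map skein algebras to localized quantum tori. The block $\mu=0$ below is a skein version of the difference operators of Etingof and Varchenko \cite{EV}.

\begin{lemma}
There is a linear functor $f\mapsto (f(x)_{\e,\e'})$ from $\cA$ to matrices over $R[x^{\pm1}][\delta(q^jx)^{-1}:j\in\Z]$ such that $f(x)_{\e,\e'}=0$ unless $|\e|=|\e'|$, and
\begin{align*}
(f\otimes g)(x)_{(\e,\kappa),(\e',\kappa')}&=f(x)_{\e,\e'}\,g(q^{|\e|}x)_{\kappa,\kappa'},\\
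f(x^{-1})_{-\e,-\e'}&=f(x)_{\e,\e'}.
\end{align*}
For $\e=\pm1$, its values on $z$ and on the arcs $\cap\in\cA(0,2)$, $\cup\in\cA(2,0)$ are
\[
z_{\e,\e}=x^\e,\qquad \cap_{\emptyset,(\e,-\e)}=\delta(qx^\e),\qquad
\cup_{(\e,-\e),\emptyset}=-1/\delta(x^\e).
\]
\end{lemma}

\begin{proof}
We may take $R=\Z[t^{\pm1}]$. Fill in the annulus with a solid cylinder, and put Jones--Wenzl idempotents on its two ends, the left one of large color $c$. Over $\mathbb Q(t)$, the skein modules with $n$ points on the side have the usual bases of trivalent trees \cite{KL}. In the tree indexed by $\e$, the color of the axis changes by $\e_i$ at the $i$-th point. Gluing tangles to the side gives matrices in these bases.

Give the color $c$ the label $x=-t^{2c+2}$, so that $c\pm1$ has label $q^{\pm1}x$. A core circle around an edge labeled $x$ acts by $\br x$. Solving (\ref{core}) for $z$ gives $z_{\e,\e}=x^\e$. By the fusion rules \cite{KL}, the entries of $\cap$ at $(+,-)$ and $(-,+)$ are $1$ and $-\delta(x/q)/\delta(x)$. Those of $\cup$ are $-\delta(qx)/\delta(x)$ and $1$. Now divide each tree by $\delta(\xi)$ for each step with $\e_i=-1$, where $\xi$ is the label just before that step. This gives the stated values.

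Every morphism is a combination of products of $1\otimes g\otimes1$ with $g\in\{z^{\pm1},\cap,\cup\}$. So for all large $c$ its entries are the values of elements of the stated ring, and these values determine the elements. The tensor formula holds by construction. The symmetry holds for the generators and is preserved by both products.
\end{proof}

If $F\in\cS(m,n)$ is represented by $f\in\cA(m+r,r+n)$, define
\begin{equation}\label{Phi}
\Phi(F)_{\e,\e'}=\sum_{\kappa\in\{\pm1\}^r}f(x)_{(\e,\kappa),(\kappa,\e')}\,y^{|\kappa|}.
\end{equation}
In the two terms of the relation (\ref{glue}), the matrix of $g$ is evaluated at $q^\mu x$ and at $x$. These agree modulo $q^\mu-1$, so $\Phi$ is well defined. A product $FF'$ is represented by $(f\otimes1)(1\otimes f')$. Lemma 2 and the rule $y^sx=q^sxy^s$ then show that $\Phi:\cS\to\cD^\Theta$ is a functor.

The curves $\alpha$, $\beta$ and the closure of $\rho$ go to $\br x$, $\br y$ and $e_{1,1}+e_{-1,-1}$. These curves generate $\cS(0,0)$ \cite{BP}, so on that algebra $\Phi$ is the Frohman--Gelca isomorphism onto $A^\Theta$.

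\section{The Embedding}

Let $B_k$ be the quotient of $\cS(k,k)$ by its thin morphisms. Let $Y\in\cS(k,k)$ be the braid that shifts the points cyclically by one step along $\beta$, represented by the identity of $\cA(k+1,1+k)$.

\begin{theorem}
For every $R$ and every $k\geq2$ there is an isomorphism
\[
B_k\cong A/(t^{2k}-1),\qquad z_1\mapsto x,\quad Y\mapsto y.
\]
\end{theorem}

\begin{proof}
The braid group of the torus is generated by half twists, $\rho_1$ and $Y$. By Lemma 1, $B_k$ is generated by $z_1^{\pm1}$ and $Y^{\pm1}$. Isotopies give $z_2Y=Yz_1$ and $z_1Y=Yz_k$. Since $z_i=q^{i-1}z_1$ in $B_k$, the first identity says that $Yz_1=qz_1Y$. The second then says that $q^k=1$. Hence $A/(q^k-1)$ maps onto $B_k$.

The block $\mu=k$ of $\Phi$ has a single entry. It vanishes on thin morphisms and sends $z_1,Y$ to $x,y$. As $A/(q^k-1)$ embeds in $\widehat A/(q^k-1)$, the surjection is injective.
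\end{proof}

Over a field in which $t$ is not a root of unity, all these $B_k$ vanish, and we recover the generation result of \cite{GJV}. At every root of unity infinitely many of them survive, so no finite set of objects generates $\cS$.

\begin{theorem}
\begin{itemize}
\item[(a)] For every $R$, the functor $\Phi$ induces isomorphisms
\[
\Omega^{-1}\cS(m,n)\cong\cD(m,n)^\Theta .
\]
\item[(b)] Let $R$ be a field. Then $\Phi$ is injective on $\cS(m,n)$ if $m,n$ are even, and also if $t^2=1$. If $m,n$ are odd and $t^2\neq1$, its kernel is finite dimensional and is spanned by the products that pass through one point.
\end{itemize}
\end{theorem}

The case $m=n=0$ follows from \cite{FG}, so let $L=m+n\geq2$. We cut $\mathbb T^2\times I$ along $L$ parallel annuli $C_i$, $i\in\Z/L$, with $C_0=\alpha\times I$. Slide the endpoints along $\beta\setminus\alpha$ so that the $i$-th slab, between $C_{i-1}$ and $C_i$, contains exactly one of them. It lies on top for $1\le i\leq m$ and at the bottom for $m<i\leq L$. Let $\cS_d\subset\cS(m,n)$ be spanned by the tangles that meet the cuts in at most $d$ points altogether. Both $X$ and $X'$ preserve $\cS_d$.

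A {\em path} is a cyclic sequence $s=(s_i)_{i\in\Z/L}$ of integers with $|s_i-s_{i-1}|=1$. It is a {\em lift} of the nonnegative path $(|s_i|)$. A nonnegative path $\pi=(r_i)$ determines a tangle $E_\pi$ in $\beta\times I$, without crossings, that meets $C_i$ in $r_i$ points. In each slab one strand joins the endpoint to the cut with more points, and the other strands run across.

Define a commutative $R$-algebra $M_\pi$ as follows. If $r_i>0$, take an invertible generator $u_i$ and put $X_i^\uparrow=\br{u_i}$, $X_i^\downarrow=\br{q^{r_i}u_i}$. If $r_i=0$, take a single generator $X_i^\uparrow=X_i^\downarrow$. Each slab gives one relation:
\[
\begin{array}{l|ll}
 & r_{i-1}r_i>0 & r_{i-1}r_i=0\\ \hline
1\le i\leq m & q^{r_{i-1}}u_{i-1}=q^{r_i}u_i\quad & X_{i-1}^\downarrow=X_i^\downarrow\\
m<i\le L & u_{i-1}=u_i & X_{i-1}^\uparrow=X_i^\uparrow .
\end{array}
\]
We let $X$ and $X'$ act on $M_\pi$ as $X_0^\uparrow$ and $X_0^\downarrow$.

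Paths also index the coefficients of a matrix $D\in\cD(m,n)$. Given $s$, put $\e_i=s_{i-1}-s_i$ and $\e'_j=s_{m+j}-s_{m+j-1}$. Then $|\e|=|\e'|=s_0-s_m$, a number we denote by $\mu(s)$. Let $D_s\in\cO/(q^{\mu(s)}-1)$ be the coefficient of $y^{s_0}$ in $D_{\e,\e'}$. Put $x_i=q^{s_0-s_i}x$ for $0\le i\leq m$ and $x_i=x$ for $m<i<L$. If $s$ lifts $\pi$, there is a homomorphism
\[
\mathrm{ev}_s:M_\pi\to\cO/(q^{\mu(s)}-1),\qquad
u_i\mapsto x_i^{\operatorname{sgn}s_i},\quad X_i^\uparrow\mapsto\br{x_i}.
\]

\begin{lemma}
There is an $R[X,X']$-linear surjection
\[
\bigoplus_{\pi:\ \sum r_i=d}M_\pi\to\cS_d/\cS_{d-1}.
\]
For $F\in\cS_d$, one has $\Phi(F)_s=0$ when $\sum|s_i|>d$. If $F$ is represented by $(p_\pi)$ and $s$ lifts $\pi$, then
\[
\Phi(F)_s=\Phi(E_\pi)_s\,\mathrm{ev}_s(p_\pi),
\]
and $\Phi(E_\pi)_s$ is a unit.
\end{lemma}

\begin{proof}
Send a monomial to the following modification of $E_\pi$. Each factor $u_i^{\pm1}$ inserts $z^{\pm1}$ in the top strand at $C_i$, and each generator belonging to an empty cut inserts a copy of $\alpha$ there. By Lemma 1, modulo $\cS_{d-1}$, inserting $z$ in the $j$-th strand from the top amounts to $q^{j-1}u_i$. By (\ref{core}), a copy of $\alpha$ above or below all the strands at $C_i$ amounts to $X_i^\uparrow$ or $X_i^\downarrow$. The relations of $M_\pi$ hold because a twist or a curve can be slid along the side of a slab that has no endpoint. So the map is well defined and linear over $R[X,X']$.

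Take any tangle meeting the cuts in $r_i$ points, with $\sum r_i=d$. In each slab, slide the endpoint over to the cut with fewer points, so that the slab becomes a morphism of $\cA$. If this morphism is thin, part of it can be pushed across the other cut, and the result lies in $\cS_{d-1}$. By Lemma 1 we may therefore assume that $|r_i-r_{i-1}|=1$ and that each slab is that of $E_\pi$ with a power of $z$ inserted. This proves surjectivity.

The annular morphism in (\ref{Phi}) is the product of the slabs, tensored with identities. Thus $\Phi(F)_s$ is a sum over signs $\kappa^{(i)}\in\{\pm1\}^{r_i}$ on the cuts. Conservation of weight forces $|\kappa^{(i)}|=s_i$, so the sum is empty unless $|s_i|\leq r_i$ for all $i$. If equality holds for all $i$, there is one term. For $E_\pi$ it is a product of entries of $\cap$ and $\cup$, which are units. The label above the strands at $C_i$ is $x_i$, so the insertions multiply this term by their values under $\mathrm{ev}_s$.
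\end{proof}

\begin{lemma}
The maps $\mathrm{ev}_s$ give an isomorphism
\[
\Omega^{-1}M_\pi\cong\Big(\prod_{s\text{ lifting }\pi}\cO/(q^{\mu(s)}-1)\Big)^\Theta,
\]
where $\Theta$ inverts $x$ and exchanges $s$ with $-s$.

Let $R$ be an algebraically closed field, and let $N_\pi$ be the kernel of $M_\pi\to\Omega^{-1}M_\pi$. Then $N_\pi$ is finite dimensional, and it vanishes if $mn=0$ or if $\pi$ has no zero. Each joint eigenvalue of $(X,X')$ on $N_\pi$ has the form $(\br\xi,\br{\xi'})$ with
\begin{equation}\label{eig}
\xi^2,\xi'^2\in q^{2\Z}\cup q^{m+2\Z},\qquad (\xi^2,\xi'^2)\neq(1,1).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=r_0$ and $b=r_m$, so that $a\pm b\equiv m\pmod 2$. Write $u=u_0$ and $w=u_m$ when these are defined. An {\em excursion} of $\pi$ is a maximal cyclic run of indices with $r_i>0$. A lift is a choice of one sign for each excursion, and within an excursion the $u_i$ differ by powers of $q$.

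The relations imply $X_i^\downarrow=X'$ for $0\leq i\leq m$ and $X_i^\uparrow=X$ for $m\leq i\leq L$. So an excursion containing neither $0$ nor $m$ contributes one generator $v$, with the single relation $\br v=X'$ or $\br v=X$. The algebra $M_\pi$ is obtained by adjoining these generators to the following ring $Q$, and is free of finite rank over it:
\[
Q=\begin{cases}
R[X] & a=b=0,\\
R[u^{\pm1}]/\big((q^a-1)(q^au^2-1)\big) & a>0=b,\\
R[w^{\pm1}]/\big((q^b-1)(q^bw^2-1)\big) & b>0=a,\\
R[u^{\pm1},w^{\pm1}]/(P,P') & a,b>0.
\end{cases}
\]
Here
\[
P=(u-w)(uw-1),\qquad P'=(q^au-q^bw)(q^{a+b}uw-1),
\]
except that the second factor of $P$ is omitted if $\pi$ has no zero between $m$ and $L$, and that of $P'$ is omitted if $\pi$ has no zero between $0$ and $m$. In the third case we write $u$ for $w$. Then $X=\br u$ and $X'=\br{q^au}$ in the last three cases.

In these cases invert the elements
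\begin{equation}\label{inv}
u^2-1,\qquad q^{a+b}u^2-1,\qquad q^{a-b}u^2-1.
\end{equation}
If $P$ and $P'$ both have two factors, $Q$ becomes a localization of
\[
R[u^{\pm1}]/(q^{a-b}-1)\times R[u^{\pm1}]/(q^{a+b}-1),
\]
with $w=u$ in the first factor and $w=u^{-1}$ in the second. This happens exactly when $0$ and $m$ lie in different excursions. Otherwise only the first factor is present. So the factors of $\Omega^{-1}Q$ correspond to the signs of a lift at $0$ and $m$, up to a global sign.

Adjoining a generator $v$ splits each factor in two, since the roots of its equation differ by a unit $\delta(q^ju)$. If $a=b=0$, the first $v$ turns $\Omega^{-1}R[X]$ into $\cO$, and the others split it in the same way. As $\Theta$ permutes the lifts freely, the isomorphism follows.

Now let $R$ be an algebraically closed field. The ring $Q$ is finite over $R[X]$, and $N_\pi$ is a finite sum of copies of its $\Omega$-torsion, so $N_\pi$ is finite dimensional. If $\pi$ has no zero, then $Q$ is $0$ or $R[u^{\pm1}]$. If $mn=0$, then $a=b$, and $Q$ is $R[X]$ or $R[u^{\pm1}]$. None of these has torsion.

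In general the torsion is killed by a power of the product of the elements (\ref{inv}). This gives the first condition in (\ref{eig}). Suppose finally that $Q$ has a point where $X$ and $X'$ both lie in $\{2,-2\}$. If $a,b>0$, then at this point $u=w=\pm1$ and $q^au=q^bw=\pm1$. Hence $q^a=q^b=\pm1$, and one of $P,P'$ divides the other. So $Q$ is $R[u^{\pm1}]$ or $R[u^{\pm1},w^{\pm1}]/(\br u-\br w)$. If exactly one of $a,b$ is zero, we get $q^{a+b}=1$ in the same way, and $Q=R[u^{\pm1}]$. In all cases $Q$ is free over $R[X]$, so $N_\pi=0$. This gives the second condition.
\end{proof}

The modules $N_\pi$ are often nonzero, even when $m$ and $n$ are even. To dispose of them we use Theorem 1. Let $N=\ker\Phi$, a two-sided ideal of the category $\cS$.

\begin{lemma}
Let $R$ be a field. Then $N(m,n)$ is finite dimensional, and it vanishes if $mn=0$ or $q=1$. If two ideals $N''\subset N'\subset N$ agree whenever $\min(m,n)\leq1$, then $N''=N'$.
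\end{lemma}

\begin{proof}
We may assume that $R$ is algebraically closed. By Lemma 3, if $F\in N\cap\cS_d$ is represented by $(p_\pi)$, then $p_\pi\in N_\pi$ for each $\pi$. So the $R[X,X']$-module $N(m,n)$ is filtered by subquotients of the modules $\bigoplus_{\sum r_i=d}N_\pi$. Only finitely many paths have a zero. By Lemma 4, $N(m,n)$ is finite dimensional, vanishes if $mn=0$, and has eigenvalues satisfying (\ref{eig}). For $q=1$ there are no such eigenvalues.

Suppose that $V=N'(m,n)/N''(m,n)$ is nonzero, with $m+n$ as small as possible. Then $m,n\geq2$. By minimality, thin morphisms annihilate $V$ from both sides, so $V$ is a bimodule over $B_m$ and $B_n$. Theorem 1 gives $q^m=1$. Hence the numbers $\xi,\xi'$ in (\ref{eig}) lie in $\pm q^\Z$.

Choose a common eigenvector in $V$ for left and right multiplication by $z_1$. The operators $X$ and $X'$ are left and right multiplication by $\br{z_1}$, so both eigenvalues lie in $\pm q^\Z$. The element $Y$ is invertible and $Yz_1=qz_1Y$. Multiplying by powers of $Y$ on the two sides, we obtain an eigenvector whose eigenvalues both lie in $\{1,-1\}$. This contradicts (\ref{eig}).
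\end{proof}

\begin{proof}[Proof of Theorem 2]
Filter $\cD(m,n)^\Theta$ by $\sum|s_i|$. By Lemmas 3 and 4, the composite
\[
\bigoplus_\pi\Omega^{-1}M_\pi\to\operatorname{gr}\Omega^{-1}\cS(m,n)\to\operatorname{gr}\cD(m,n)^\Theta
\]
is bijective and its first arrow is surjective. So both arrows are bijective, which proves (a).

The case $t^2=1$ of (b) is contained in Lemma 5. For even objects, apply that lemma with $N'$ the even part of $N$ and $N''=0$. For odd objects and $q\neq1$, note that $\cD(1,1)=0$, so the ideal $N''$ generated by the identity of the object $1$ lies in $N$. Apply the lemma to $N''$ and the odd part of $N$.
\end{proof}

\section{An Odd Number of Points}

The kernel in Theorem 2 comes from a second way of closing up the matrices of Lemma 2, in which the label $x$ returns as $x^{-1}$. Suppose that $q^j-1$ is invertible in $R$ for every odd $j$, and let $R'=R[\eta]/(\eta^2-1)$. For odd $m,n$ and arbitrary signs $\e,\e'$, put
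\[
\Psi(F)_{\e,\e'}=\sum_\kappa f(\eta t^{-|\e|})_{(\e,-\kappa),(\kappa,\e')}\in R',
\]
with $F$ and $f$ as in (\ref{Phi}). The hypothesis makes all denominators units.

For $x=\eta t^{-|\e|}$ we have $q^{|\e|}x=x^{-1}$, so the symmetry in Lemma 2 shows that $\Psi$ respects (\ref{glue}). In a nonzero term $q^{|\kappa|}x=\eta t^{-|\e'|}$, which shows that $\Psi$ is a functor. Its values are {\em symmetric}, in the sense that $\Psi(F)_{-\e,-\e'}=\Psi(F)_{\e,\e'}$. On one point,
\[
\Psi(\rho)=\eta\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\Psi(Y)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{theorem}
Let $m$ and $n$ be odd.
\begin{itemize}
\item[(a)] For every $R$,
\[
\cS(1,1)=R[\rho^{\pm1},Y^{\pm1}]/\big((q-1)(\rho^2-1),\,(q-1)(Y^2-1)\big).
\]
\item[(b)] If $q^j-1$ is invertible for all odd $j$, then $\Psi$ is an isomorphism from $\cS(m,n)$ onto the symmetric $2^m\times2^n$ matrices over $R'$.
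\item[(c)] If $q-1$ is invertible, then $\cS(1,n)$ and $\cS(n,1)$ are free of rank $2^{n+1}$.
\item[(d)] Over a field, $F\in\cS(m,n)$ is zero if and only if $\Phi(F)=0$, $\cS(1,m)F=0$ and $F\cS(n,1)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may take $R=\Z[t^{\pm1}]$. By Lemma 1, the commuting braids $\rho^{\pm1},Y^{\pm1}$ generate. On the torus the two curves in (\ref{core}) are isotopic, which gives $(q-1)(\rho^2-1)=0$. The other relation follows in the same way from $\beta$.

Conversely, let a Laurent polynomial in $\rho,Y$ vanish in $\cS(1,1)$. Applying $\Phi$ shows that it is divisible by $q-1$. Applying $\Psi$ over $\mathbb Q(t)$ shows that the quotient lies in the ideal $(\rho^2-1,Y^2-1)$.

(b) For $m=n=1$ this follows from (a). By Theorem 1, $B_k=0$ for odd $k\geq3$. By induction, the identity of every odd object is a sum of products passing through one point. So every odd object is a retract of a direct sum of copies of $1$, and (b) follows from the case $m=n=1$.

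(c) We may take $R=\Z[t^{\pm1},(q-1)^{-1}]$. Use the rings $Q$ from the proof of Lemma 4 with $m=1$, so that $a-b=\pm1$. If $\pi$ has no zero then $Q=0$. Otherwise $Q$ is free of rank two, and the rank of $M_\pi$ is the number of lifts of $\pi$.

By the reflection principle, the closed paths of length $L=n+1$ that start at $j$ and visit $0$ number $\binom{L}{L/2+j}$. Summing over $j\in\Z$, we see that $\cS(1,n)$ has $2^{n+1}$ generators. They are independent, because by (b) the dimension over $\mathbb Q(t)$ is $2^{n+1}$. Turning $\mathbb T^2\times I$ upside down gives the result for $\cS(n,1)$.

(d) The three conditions define an ideal contained in $N$, and it vanishes when $m=1$ or $n=1$. Apply Lemma 5.
\end{proof}

\section{The Three-Dimensional Torus}

Let $K(\mathbb T^3)$ be the skein module of the 3-torus. Carrega \cite{Ca} and Gilmer \cite{Gi} proved that its dimension over $\mathbb Q(t)$ is $9$. Over $\Z[t^{\pm1}]$ it is known to have torsion; see \cite{BD}. We now determine it completely.

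For $v\in\Z^3\setminus\{0\}$, let $d(v)$ be the greatest common divisor of the coordinates. Let $[v]=[-v]$ be $T_{d(v)}$ evaluated on the straight closed curve in direction $v$, with constant framing. If $v$ is nonzero modulo $2$, let $\bar v\in\{0,1\}^3$ be its reduction. Otherwise let $\bar v=(2,0,0)$. There are eight vectors $\bar v$.

\begin{theorem}
For every $R$,
\[
K(\mathbb T^3)\cong R^9\oplus\bigoplus_{\pm v}R/(t^{2d(v)}-1),
\]
where the sum is over the pairs $\pm v\neq0$ other than the eight pairs $\pm\bar v$. The free summand has as basis the empty link and the eight skeins $[\bar v]$. The summand indexed by $\pm v$ is generated by $[v]-[\bar v]$.
\end{theorem}

\begin{proof}
We may take $R=\Z[t^{\pm1}]$. Cutting along $\mathbb T^2$ gives
\[
K(\mathbb T^3)=\bigoplus_k\cS(k,k)\Big/(FG-GF).
\]
Let $v=(a,b,k)$ with $k\geq1$, and orient the coordinates by $\rho$ and $Y$. The link of $d(v)$ parallel curves in direction $v$ is the closure of a $k$-strand braid of total homology class $(a,b)$. So $[v]$ is a unit times the closure of $z_1^aY^b$, plus closures of tangles on fewer than $k$ points. By Theorems 1 and 3(a), and by \cite{FG} for $k=0$, the empty link and the $[v]$ span.

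\medskip
{\em The relations.} Let $v\equiv v'\pmod 2$ be linearly independent, and let $2\omega=d(v\times v')$. The vectors $(v\pm v')/2$ lie in a linear 2-torus, in which their determinant is $\pm\omega$. The corresponding skeins can be stacked in either order, since one can be carried around the remaining circle. The product-to-sum formula of \cite{FG} therefore gives
\begin{equation}\label{rel}
(q^\omega-1)([v]-[v'])=0 .
\end{equation}
Given $v$, choose a basis of $\Z^3$ in which $v=(d,0,0)$ and the third coordinate of $\bar v$ is zero. If $d$ is odd, then $\bar v=(a,2b,0)$ with $\gcd(a,2b)=1$, and we take $v'=(1,0,2)$. If $d$ is even, then $\bar v=(2a,2b,0)$ with $\gcd(a,b)=1$, and we take $v'=(0,0,2)$. The pair $v,v'$ has $\omega=d$. The pair $\bar v,v'$ has $\omega=1$ or $\omega=2$ respectively, which divides $d$. So (\ref{rel}) gives $(q^d-1)([v]-[\bar v])=0$.

\medskip
{\em Independence.} Consider a linear relation among the stated generators. Over $\mathbb Q(t)$ the differences $[v]-[\bar v]$ vanish, and the other nine generators span. They are independent by \cite{Gi}, so the relation reads
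\[
\sum c_v\,([v]-[\bar v])=0 .
\]
We must show that $t^{2d(v)}-1$ divides $c_v$. This polynomial is monic with simple roots, so it suffices to show that $c_v$ vanishes at each of its roots.

Specialize $t$ to a complex number for which $q$ has finite order $\ell$. The terms with $\ell\nmid d(v)$ drop out. The algebra $\widehat A$ is now obtained from $A$ by inverting $x^{2\ell}-1$. It is graded by $(\Z/\ell)^2$, its part of degree zero is central, and the projection $\mathrm{pr}$ onto that part satisfies $\mathrm{pr}(fg)=\mathrm{pr}(gf)$. For each multiple $\mu\geq0$ of $\ell$,
\[
\tau_\mu(F)=\sum_{|\e|=\mu}\mathrm{pr}\,\Phi(F)_{\e,\e}
\]
therefore defines a linear map on $K(\mathbb T^3)$. It vanishes on closures of tangles with fewer than $\mu$ points.

Let $v=(a,b,k)$ with $k\geq0$ and $\ell\mid d(v)$. Then $\tau_\mu[v]=0$ for $\mu>k$. Moreover $\tau_k[v]$ is a nonzero multiple of $x^ay^b$ if $k>0$, and equals $e_{a,b}+e_{-a,-b}$ if $k=0$. So the families $(\tau_\mu[v])_\mu$, for the pairs $\pm v$ with $\ell\mid d(v)$, are linearly independent.

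Each $[\bar v]$ with $\ell\mid d(\bar v)$ is itself one of these skeins, and its index does not occur in the sum. Each of the other $[\bar v]$ is killed by every $\tau_\mu$. Indeed, either it lies in $\cS(0,0)$ and its image has no part of degree zero, or it is a closure on one point and $\ell>1$. Applying the maps $\tau_\mu$ to the relation shows that $c_v(t)=0$ whenever $\ell\mid d(v)$, as required.
\end{proof}

\end{document}
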